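\documentclass[11pt, oneside]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Searching on a Line That Branches:\\ The Exact Competitive Ratio of Layered Graph Traversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal competitive ratio for searching on a line is $9$.
We study the generalization in which rays may branch and may end, with at most $k$ of them alive at a time.
This is the \emph{layered graph traversal} problem of Papadimitriou and Yannakakis.
For $k\geq 4$, its optimal deterministic competitive ratio was known only up to a constant factor.
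We determine this ratio exactly for every $k$.
It equals $D_k$, where $D_1=1$ and $D_{k+1}=2D_k+\sqrt{8+8D_k}+3$, which proves a conjecture of Coester and Tudose.
One simple strategy achieves the optimal ratio for all $k$ at once, without being told $k$ and without an additive constant.
It also chases sets of at most $k$ points in any metric space with ratio $D_k$.
\end{abstract}

\section{Introduction}
\label{section introduction}

In a search problem, a searcher must reach a target whose position it does not know.
We divide the distance it travels by the length of a shortest path to the target.
The supremum of this quotient over all instances is the \emph{competitive ratio} of its strategy.
The basic example is searching on a line, where doubling the distance at each turn gives ratio $9$ and no deterministic strategy does better~\cite{BCR93,BN70}.
Exact answers are known for several variants.
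On $m$ concurrent rays, the optimal ratio is $1+2m^m/(m-1)^{m-1}$~\cite{BCR93}.
On a line with given bounds on the distance to the target, Bose, De Carufel and Durocher~\cite{BDD13} replaced the asymptotic estimates of L\'opez-Ortiz and Schuierer~\cite{LS01} by the exact optimum.

In these problems the rays are fixed in advance.
In an unknown network, routes split and come to an end.
Papadimitriou and Yannakakis~\cite{PY91} introduced the standard model for this situation.
A \emph{layered graph} is a connected graph whose vertices are partitioned into layers $V_0,\ldots,V_N$.
Its edges join consecutive layers and have nonnegative lengths.
The layer $V_0$ consists of the starting vertex and $V_N$ consists of the target.
When the searcher first reaches $V_i$, it learns $V_{i+1}$ and the edges between these two layers, with their lengths.
It may walk along known edges in either direction.
The \emph{width} of the graph is $\max_i|V_i|$.
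Cutting $m$ concurrent rays into short edges gives an instance of width $m$.

Papadimitriou and Yannakakis showed that the optimal ratio for width $2$ is again $9$.
For width $k$, Fiat et al.~\cite{FFKRRV98} proved that it lies between $2^{k-2}$ and $O(9^k)$.
They also showed that the problem is equivalent to \emph{chasing sets} of at most $k$ points, which Chrobak and Larmore~\cite{CL92} studied under the name of metrical service systems.
Ramesh~\cite{R95} lowered the upper bound to $O(k^32^k)$ and Burley~\cite{B96} lowered it to $O(k2^k)$.
Three decades later, Coester and Tudose~\cite{CT} obtained the right order, $O(2^k)$.
They also raised the lower bound to $D_k$, where
$$D_1=1,\qquad D_{k+1}=2D_k+\sqrt{8+8D_k}+3 .$$
They matched this bound for $k=3$ and conjectured that it is tight for all $k$.
To our knowledge, every case $k\geq4$ has remained open.
(With randomization, the optimal ratio is $\Theta(k^2)$~\cite{BCR22,BCR23}. All strategies in this paper are deterministic.)

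Is $D_k$ the number that replaces $9$ at width $k$?
If so, can it be achieved by a rule as simple as doubling?
Does the searcher need to know $k$?

We study these questions on a \emph{growing tree}, a form of the evolving tree game of Bubeck, Coester and Rabani~\cite{BCR22}.
This is a rooted tree with edge lengths, some of whose leaves are called \emph{tips}.
At time $0$, the root is the only vertex, and it is a tip.
At each time $t=1,\ldots,n$, one of the following steps occurs.
\begin{itemize}
\item \emph{Extension.} A tip receives one child, at positive distance, which replaces it as a tip.
\item \emph{Fork.} A tip receives two children, at distance $0$, which replace it as tips.
\item \emph{Deletion.} A tip, not the only one, ceases to be a tip.
\end{itemize}
The searcher starts at the root $z_0$, and after step $t$ it walks along the tree to a tip $z_t$ of its choice.
The \emph{depth} $d(v)$ of a vertex $v$ is its distance from the root.
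At time $n$ a single tip remains, and we denote its depth by $H$.
The \emph{width} is the largest number of tips present at one time.

A vertex that has been forked is called a \emph{node}, and it is \emph{born} at the time of the fork.
The subtrees rooted at its two children are its \emph{sides}, and their vertices lie \emph{below} it.
A node is \emph{open} when both of its sides contain a tip.
The times at which it is open form an interval that starts at its birth.
For a side $S$ of a node $v$, let $h_S(t)$ be the distance from $v$ to the nearest tip of $S$ at time $t$, or $\infty$ if $S$ has no tip.

\subsection{Overview of Results}

The first two questions have a positive answer, and the searcher does not need to know $k$.
Define
\begin{equation}
\label{eqn def e}
e_0=0,\qquad e_{w+1}=\sqrt{e_w^2+(e_w+1)^2}\quad(w\geq0).
\end{equation}
Then $e_1=1$, and substitution shows that $D_k=2e_k^2-1$.
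The first values of $D_k$ are as follows.
$$\begin{array}{c|ccccccc}
k & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
D_k & 1 & 9 & 29.94\ldots & 78.62\ldots & 185.48\ldots & 412.59\ldots & 885.70\ldots
\end{array}$$

The \emph{level} $\ell_v(t)$ of an open node $v$ is the largest number of tips that have been below $v$ simultaneously, from its birth up to time $t$.
Thus $\ell_v(t)\geq2$, and the level never decreases.
At each open node, the searcher stays on its current side until that side is longer than the other by a factor of more than $1+1/e_{\ell_v(t)-1}$.
Algorithm~\ref{algorithm strategy} gives the details.
At level $2$ the factor is $2$, and we recover doubling.

\begin{algorithm}
\caption{Optimal Strategy for Searching on a Growing Tree}
\label{algorithm strategy}
\begin{algorithmic}[1]
\REQUIRE The tree after step $t$, the levels of its open nodes, and the previous position $z_{t-1}$.
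\ENSURE The next position $z_t$.
\STATE Let $v$ be the root.
\WHILE{$v$ is not a tip}
  \IF{$v$ is not an open node}
    \STATE Replace $v$ by its only child whose subtree contains a tip.
  \ELSIF{$v$ has sides $S,S'$ with $z_{t-1}\in S$ and $h_S(t)\leq\left(1+1/e_{\ell_v(t)-1}\right)h_{S'}(t)$}
    \STATE Replace $v$ by its child in $S$.
  \ELSE
    \STATE Replace $v$ by its child in a side $S$ that minimizes $h_S(t)$.
  \ENDIF
\ENDWHILE
\RETURN $v$
\end{algorithmic}
\end{algorithm}

In Section~\ref{section tree}, we prove our main result: on a growing tree of width $k$, this strategy travels at most $D_kH$.
The idea of applying a doubling rule at every node, with these factors, is due to Coester and Tudose~\cite{CT}, and recursive strategies already appear in~\cite{FFKRRV98,R95}.
Our contribution is to let the history of a node determine its level, together with an analysis that loses nothing when a level rises.
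The analysis looks back on the whole execution and counts its cost one depth at a time.
A rise in level creates a debt, and we show that all debts are paid by width that went unused elsewhere in the tree.

In Section~\ref{section lower bound}, we prove the matching lower bound.
This bound is not new~\cite{CT}; we include a proof to make the paper self-contained.
In Section~\ref{section layered}, we transfer both bounds to layered graphs and apply the strategy to set chasing.

\section{Searching on a Growing Tree}
\label{section tree}

A move from $z_{t-1}$ to $z_t$ climbs to their lowest common ancestor and then descends.
Let $A$ be the total length of all descents.
The searcher starts at depth $0$ and ends at depth $H$, so it travels a total distance of $2A-H$.
Hence, ratio $D_k$ corresponds to $A=e_k^2H$.

We begin with an informal look at $k=2$ and $k=3$.
Consider a node with two sides, and suppose that lengthening either side by one unit adds $e^2$ to $A$.
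Let the searcher change sides whenever its side becomes $1+1/q$ times as long as the other.
If the surviving side has length $a$ when the other side disappears, then the other side was followed for a length of at most $(1+1/q)a$.
The descents caused by changing sides form a geometric series of sum at most $(q+1)a$.
Altogether,
$$A\leq\left(2e^2+\frac{e^2}{q}+q+1\right)a .$$
The best choice is $q=e$, which gives $A\leq(e^2+(e+1)^2)a$.
For $k=2$ we have $e=1$, and we obtain $A\leq5H$ and ratio $9$.

For $k=3$, each side is an instance of width $2$, which suggests taking $e=e_2$.
This is the origin of~\eqref{eqn def e}, but it is not a proof.
The surviving side may contain a node $v$ that has so far been handled by doubling.
Once the other side is gone, $v$ can acquire a third tip.
The term $e^2/q$, which pays for overshooting, then increases for the entire length that $v$ has already accumulated.
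The compensation is that, while $v$ was open, the other side had only one tip and was cheaper than we assumed.
The following theorem shows that this compensation suffices at every width.

\begin{theorem}
\label{theorem upper}
On every growing tree of width at most $k$, Algorithm~\ref{algorithm strategy} satisfies $A\leq e_k^2H$.
\end{theorem}

The proof uses one proposition and five lemmas.
Let $g_w=e_w^2-e_{w-1}^2=(e_{w-1}+1)^2$.

\begin{proposition}
\label{proposition e}
The following hold for all $w\geq2$.
\begin{enumerate}
\item\label{e identity} $e_w^2-2e_{w-1}^2=2e_{w-1}+1$.
\item\label{e linear} $e_w\geq w$.
\item\label{e doubling} $g_{w+1}\geq2g_w$.
\item\label{e margin} $g_w\geq3(w-1)(e_w-e_{w-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item~\ref{e identity} restates~\eqref{eqn def e}, and item~\ref{e linear} follows from $e_w\geq e_{w-1}+1$.
Item~\ref{e identity} implies $e_w\geq\sqrt2\,(e_{w-1}+\frac12)$.
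Hence $e_w+1\geq\sqrt2\,(e_{w-1}+1)$, which is item~\ref{e doubling}.

Item~\ref{e margin} is equivalent to $e_w+e_{w-1}\geq3(w-1)$.
This holds for $w=2$ and $w=3$ because $e_2>2.2$ and $e_3>3.9$.
For $w\geq3$, we have $e_w-e_{w-1}\geq2(\sqrt2-1)+1/\sqrt2>3/2$, and the remaining cases follow by induction.
\end{proof}

Fix an execution of Algorithm~\ref{algorithm strategy} on a growing tree of width at most $k$.
For a node $v$ with sides $S$ and $S'$, let $h_v(t)=\min\{h_S(t),h_{S'}(t)\}$.
The functions $h_S$ and $h_v$ are nondecreasing.
The algorithm guarantees that
\begin{equation}
\label{eqn invariant}
h_S(t)\leq\left(1+\frac{1}{e_{\ell_v(t)-1}}\right)h_v(t)
\qquad\text{whenever $v$ is open at time $t$ and $z_t\in S$.}
\end{equation}

We cover the part of the tree used by the searcher with paths, defined recursively.
The whole tree is a \emph{branch}.
Given a branch $X$, consider the last time at which the searcher is in $X$, and choose a tip of $X$ that has minimum depth at that time.
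The path from the top of $X$ to this tip is the \emph{spine} of $X$.
If its endpoints have depths $y'\leq y''$, then its \emph{range} is $(y',y'']$.
Let $v$ be a node of the spine other than its last vertex, and let $B_v$ be the side of $v$ that the spine avoids.
If the searcher ever enters $B_v$, then $B_v$ is also a branch, and we call $v$ a \emph{junction}.
The searcher never goes beyond the end of a spine.
Therefore, every edge of positive length between the root and any $z_t$ lies on a spine.

For a junction $v$, let $T_v$ be the last time at which the searcher is in $B_v$.
The other side of $v$ still has a tip at that time, so $v$ is open from its birth through $T_v$.
Let $\theta_v\geq T_v$ be the last time $t$ such that $z_t$ is below $v$ and $v$ is open at time $t$ or $t-1$.
Define
$$c_v=\ell_v(T_v)-1,\qquad H_v=d(v)+h_v(\theta_v),\qquad I_v=(d(v),H_v],\qquad O_v=\left(H_v,\,H_v+\frac{|I_v|}{e_{c_v}}\right],$$
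where $|\cdot|$ denotes total length.
Note that $1\leq c_v\leq k-1$.
For $y\in I_v$, let $P_v(y)$ be the set of times $t$, from the birth of $v$ on, at which $d(v)+h_v(t)<y$.
This is an interval that contains the birth of $v$ and ends before $\theta_v$.
In particular, $v$ is open throughout $P_v(y)$.
Let $L_v(y)\geq2$ be the largest number of tips below $v$ at a time in $P_v(y)$.
The function $L_v$ is nondecreasing.

\begin{lemma}
\label{lemma basic}
Let $v$ be a junction.
\begin{enumerate}
\item\label{basic range} The interval $I_v$ is contained in the range of the spine through $v$.
The range of the spine of $B_v$ is contained in $I_v\cup O_v$.
\item\label{basic nested} If $v'$ is a junction below $v$ and $y\in I_v\cap I_{v'}$, then $P_{v'}(y)\subseteq P_v(y)$ and $L_{v'}(y)\leq L_v(y)-1$.
\item\label{basic side} If $v'$ is a junction in $B_v$, then $c_{v'}\leq c_v-1$.
Moreover, for $y\in I_{v'}$, all times in $P_{v'}(y)$ precede $T_v$, and $L_{v'}(y)\leq c_v$.
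\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}
\item At time $\theta_v$, the searcher is in the branch whose spine contains $v$.
Hence, some vertex of that spine below $v$ is a tip at that time, and its depth is at least $H_v$.
The spine of $B_v$ has length $h_{B_v}(T_v)$.
By~\eqref{eqn invariant}, this is at most $(1+1/e_{c_v})h_v(T_v)\leq(1+1/e_{c_v})|I_v|$.

\item Every tip below $v'$ is below $v$, which gives the inclusion.
Throughout $P_v(y)$, the node $v$ is open, so it has at least one more tip below it than $v'$ does.

\item We have $T_{v'}\leq\theta_{v'}\leq T_v$.
Up to time $T_v$, the node $v$ is open and has at most $c_v+1$ tips below it.
At most $c_v$ of them are below $v'$.\qedhere
\end{enumerate}
\end{proof}

A move with $z_t\neq z_{t-1}$ is of one of two kinds.
In an \emph{advance}, $z_t$ is a child of $z_{t-1}$ created at step $t$.
In a \emph{switch at $v$}, the vertices $z_{t-1}$ and $z_t$ lie in different sides of a node $v$.
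In the second case $v$ is a junction and is open at time $t-1$.

Whenever the searcher enters a side of a node $v$, whether from the other side or from elsewhere, Algorithm~\ref{algorithm strategy} takes it to a nearest tip below $v$.
In particular, a switch at $v$ at time $t$ adds $h_v(t)$ to $A$.

\begin{lemma}
\label{lemma switches}
The switches at a junction $v$ add at most $\int_{I_v}\left(e_{L_v(y)-1}+1\right)dy$ to $A$.
\end{lemma}

\begin{proof}
Let these switches occur at times $t_1<\cdots<t_r\leq\theta_v$, and put $s_j=h_v(t_j)$.
Then $s_r\leq|I_v|$.

Take $j<r$, and let $S$ be the side that is left at time $t_j$.
Since another switch follows, $v$ is open at time $t_j$.
Hence $h_S(t_j)>(1+1/q)s_j$, where $q=e_{\ell_v(t_j)-1}$.
At some time $t\in(t_j,t_{j+1}]$, the searcher enters $S$ again.
Therefore,
$$s_{j+1}\geq h_v(t)=h_S(t)\geq h_S(t_j)>(1+1/q)s_j ,$$
so that $s_j\leq q(s_{j+1}-s_j)$.
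For $d(v)+s_j<y\leq d(v)+s_{j+1}$, we have $t_j\in P_v(y)$ and thus $q\leq e_{L_v(y)-1}$.
Summing over $j<r$ and adding $s_r$ proves the lemma.
\end{proof}

We now compare, at each depth $y>0$, the width that was available with the width that was used.
We create the following \emph{slots} at depth $y$.
Each is attached to a subtree and has a \emph{capacity}.
\begin{itemize}
\item If $y\leq H$, there is a \emph{root slot} of capacity $k$, attached to the whole tree.
\item A junction $v$ with $y\in I_v$ owns two \emph{ordinary slots} of capacity $L_v(y)-1$, one attached to each of its sides.
\item A junction $v$ with $y\in O_v$ owns an \emph{overshoot slot} of capacity $c_v$, attached to $B_v$.
\end{itemize}

Let $X$ be a branch whose spine has $y$ in its range.
By Lemma~\ref{lemma basic}-\ref{basic range}, exactly one slot is attached to $X$.
Let $v_1,\ldots,v_j$ be the junctions on this spine with $y\in I_{v_i}$, from top to bottom.
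List the slot attached to $X$, followed by the ordinary slots of $v_1,\ldots,v_j$ on the side taken by the spine.
We say that these $j+1$ slots are \emph{occupied} by $v_1,\ldots,v_j$ and by the spine itself, in that order.
Doing this for every such $X$ gives exactly one slot to each junction $v$ with $y\in I_v$.

The \emph{load} of a slot is $L_v(y)$ if it is occupied by a junction $v$.
It is $1$ if the slot is occupied by a spine, and $0$ if the slot is unoccupied.
By items~\ref{basic nested} and~\ref{basic side} of Lemma~\ref{lemma basic}, no load exceeds the capacity of its slot.

Let $w\geq2$.
A slot is \emph{$w$-spare} if its load is less than $w$ and its capacity is at least $w$.
A junction $v$ is a \emph{$w$-debtor} at depth $y$ if $y\in I_v$ and $L_v(y)\leq w\leq c_v$.
Define
$$\Gamma_w=\int_0^\infty\#\{\text{$w$-spare slots at depth $y$}\}\,dy,\qquad
\Delta_w=\int_0^\infty\#\{\text{$w$-debtors at depth $y$}\}\,dy .$$
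Both are finite, and both vanish for $w>k$.

\begin{lemma}
\label{lemma balance}
$\displaystyle A\leq e_k^2H+\sum_{w\geq2}(e_w-e_{w-1})\Delta_w-\sum_{w\geq2}g_w\Gamma_w$.
\end{lemma}

\begin{proof}
Let $\nu(y)$ be the number of spines with $y$ in their range.
Each edge is used by at most one advance, so the advances add at most $\int\nu(y)\,dy$ to $A$.
By Lemma~\ref{lemma switches},
\begin{equation}
\label{eqn raw cost}
A\leq\int_0^\infty\nu(y)\,dy+\sum_v\int_{I_v}\left(e_{L_v(y)-1}+1\right)dy ,
\end{equation}
where $v$ ranges over the junctions.

Let $G(y)$ be the sum of $e_{\text{capacity}}^2-e_{\text{load}}^2$ over all slots at depth $y$.
Writing each difference as a sum of terms $g_w$ shows that $\int G(y)\,dy\geq\sum_{w\geq2}g_w\Gamma_w$.
On the other hand, we may group capacities by owner and loads by occupant.
A junction with $y\in I_v$ then contributes $2e_{L_v(y)-1}^2-e_{L_v(y)}^2$.
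By Proposition~\ref{proposition e}-\ref{e identity},
$$G(y)=e_k^2\,\mathbf{1}_{y\leq H}+\sum_{v\,:\,y\in O_v}e_{c_v}^2-\sum_{v\,:\,y\in I_v}\left(2e_{L_v(y)-1}+1\right)-\nu(y).$$
We integrate this identity, use $e_{c_v}^2|O_v|=e_{c_v}|I_v|$, and add~\eqref{eqn raw cost}.
This gives
$$A+\int_0^\infty G(y)\,dy\leq e_k^2H+\sum_v\int_{I_v}\left(e_{c_v}-e_{L_v(y)-1}\right)dy .$$
Finally, $e_{c_v}-e_{L_v(y)-1}$ is at most the sum of $e_w-e_{w-1}$ over all $w$ with $L_v(y)\leq w\leq c_v$.
\end{proof}

It remains to pay the debts with spare slots.
We use the following property of a $w$-debtor $v$.
\begin{quote}
$(\ast)$ If $v$ has at most $w$ tips below it at all times from its birth through time $t$, then $v$ is open at all of these times.
\end{quote}
Indeed, $\ell_v(T_v)=c_v+1>w$, so $t<T_v$.

The \emph{chain} of a $w$-debtor $v$ at depth $y$ is the following sequence of slots.
It starts with the slot occupied by $v$.
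As long as the current slot is ordinary, it continues with the slot occupied by its owner.
Every occupant along the chain is $v$ or an ancestor of $v$.
The chain ends at the root slot or at the overshoot slot of a junction $u$ with $v\in B_u$.
By Lemma~\ref{lemma basic}-\ref{basic side}, this last slot has capacity at least $c_v+1\geq w+1$.

A debtor uses up width, so we expect to find a spare slot on its chain or next to it.
This can fail at depths that the opposite side reached, by overshooting, before the debtor was born.
The next lemma accounts for these depths.

\begin{lemma}
\label{lemma lag}
Fix $w\geq2$ and a junction $u$.
Let $Z_u$ be the set of depths $y\in I_u$ at which $L_u(y)=w+1$, both ordinary slots of $u$ have load $w$, and one of them is in the chain of a $w$-debtor.
Let $\alpha_u$ be the total length of the depths at which $u$ is a $(w+1)$-debtor.
Let $\beta_u$ be the total length of the depths at which $u$ owns a $w$-spare overshoot slot.
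Then
$$|Z_u|\leq\frac{\alpha_u}{e_w}+\beta_u .$$
\end{lemma}

\begin{proof}
Assume that $Z_u\neq\emptyset$.
Call a time $t$ \emph{early} if $u$ is open at time $t$ and $\ell_u(t)\leq w+1$.
The early times form an interval, whose last element we denote by $t^*$.
At an early time, each side of $u$ has at most $w$ tips, and if one side has $w$ tips then the other has exactly one.

Say that a side of $u$ \emph{takes over} at an early time $t$ if it has $w$ tips at time $t$ and at least two tips throughout $[t,t^*]$.
At most one side ever takes over.
Otherwise, $u$ would have at least $w+2$ tips below it at the later of the two times.

Take $y\in Z_u$, and let $v$ be a $w$-debtor as in the definition of $Z_u$.
Let $S$ be the side of $u$ that contains $v$, and let $a$ be the junction that occupies the slot of $u$ attached to $S$.
By Lemma~\ref{lemma basic}-\ref{basic nested}, we have $P_v(y)\subseteq P_a(y)\subseteq P_u(y)$, and all these times are early.
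Since $L_a(y)=w$, the side $S$ has $w$ tips at some time $t\in P_a(y)$.
The node $a$ is open throughout the interval $P_a(y)$, which contains the birth of $v$.
By~$(\ast)$, the node $v$ is open from its birth through $t^*$.
Hence $S$ takes over at time $t$.
In particular, $S$ does not depend on $y$.

Let $S'$ be the other side of $u$, let $t_0$ be the first time at which $S$ takes over, and put
$$y_0=d(u)+h_S(t_0),\qquad y_1=y_0+\frac{h_S(t_0)}{e_w}.$$
In the previous paragraph we had $t_0\leq t$ and $t\in P_a(y)$.
Therefore, $y>y_0$ for every $y\in Z_u$.

\medskip\noindent
\emph{Claim.}
Let $b$ be a junction in $S'$ and let $y\in I_b$.
Suppose that $L_b(y)=w$ and that all times in $P_b(y)$ are early.
Then $y\leq y_1$, and the searcher is in $S'$ at some early time at which $u$ has level $w+1$.

\medskip
To prove the claim, choose $t_b\in P_b(y)$ at which $b$ has $w$ tips below it.
These are all the tips of $S'$, and $S$ has exactly one tip.
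Hence $t_b<t_0$ and $\ell_u(t_b)=w+1$, and from time $t_b$ on every tip of $S'$ is below $b$.
At time $t_0$, the side $S'$ has only one tip, so $b$ is no longer open.
Thus $t_b<\theta_b\leq t_0$.
At the early time $\theta_b$, the searcher is in $S'$ and $u$ has level $w+1$.
By~\eqref{eqn invariant},
$$y\leq H_b=d(u)+h_{S'}(\theta_b)\leq d(u)+\left(1+\frac1{e_w}\right)h_S(\theta_b)\leq y_1 .$$
This proves the claim.

For $y\in Z_u$, the slot of $u$ attached to $S'$ has load $w\geq2$, so it is occupied by a junction $b$.
Since $P_b(y)\subseteq P_u(y)$, the claim applies.
Therefore,
\begin{equation}
\label{eqn Z}
|Z_u|\leq\min\{y_1-y_0,\;H_u-y_0\}.
\end{equation}
We consider two cases: (1) $c_u\geq w+1$ and (2) $c_u\leq w$.
\begin{enumerate}
\item The function $L_u$ is nondecreasing and equals $w+1$ at a depth greater than $y_0$.
Hence $u$ is a $(w+1)$-debtor throughout $(d(u),y_0]$.
Thus $\alpha_u\geq h_S(t_0)$, and~\eqref{eqn Z} gives $|Z_u|\leq\alpha_u/e_w$.

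\item The side $S$ contains a junction $v$ with $c_v\geq w$.
By Lemma~\ref{lemma basic}-\ref{basic side}, we have $S\neq B_u$, so $S'=B_u$.
The second conclusion of the claim now gives $\ell_u(T_u)\geq w+1$.
Hence $c_u=w$, and $T_u$ is early.

Suppose that the overshoot slot of $u$ has load $w$ at some depth $y\in O_u$.
By Lemma~\ref{lemma basic}-\ref{basic side}, the claim applies to its occupant, so $y\leq y_1$.
This slot is therefore $w$-spare throughout $O_u\cap(y_1,\infty)$.
Since $H_u>y_0$,
$$\beta_u\geq\min\left\{\frac{H_u-d(u)}{e_w},\;\left(1+\frac1{e_w}\right)(H_u-y_0)\right\}\geq\min\{y_1-y_0,\;H_u-y_0\}\geq|Z_u| .\qedhere$$
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lemma debts}
For all $w\geq2$,
$$\Delta_w\leq(w-1)\left(\Gamma_w+\Gamma_{w+1}+\frac{\Delta_{w+1}}{e_w}\right).$$
\end{lemma}

\begin{proof}
Fix a depth $y$.
Assign each $w$-debtor $v$ to the junction $u$ that occupies the first slot of capacity at least $w+1$ in the chain of $v$.
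If $u=v$, then $L_u(y)\leq w$.
Otherwise, $u$ owns the preceding slot of the chain, whose capacity $L_u(y)-1$ is at most $w$.
In both cases, $L_u(y)\leq w+1$.

We show that at most $w-1$ debtors are assigned to $u$.
Let $t$ be the last time in $P_u(y)$.
Every debtor assigned to $u$ is born by time $t$, by Lemma~\ref{lemma basic}-\ref{basic nested}.
It has at most $w$ tips below it through time $t$, because either it is $u$ and $L_u(y)\leq w$, or it lies below the open node $u$.
By~$(\ast)$, all these debtors are open at time $t$.
At that time there are at most $L_u(y)$ tips below $u$, so at most $L_u(y)-1$ nodes among $u$ and its descendants are open.
If $L_u(y)\leq w$, this gives the bound.
If $L_u(y)=w+1$, then $u$ is one of the open nodes but is not a $w$-debtor, and the bound holds again.

Now suppose that at least one debtor is assigned to $u$.
If $L_u(y)\leq w$, then the slot occupied by $u$ is $(w+1)$-spare.
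If $L_u(y)=w+1$, then either $u$ owns a $w$-spare ordinary slot, or $y\in Z_u$.
Each slot has at most one owner and one occupant.
Integrating over $y$, we find
$$\Delta_w\leq(w-1)\left(\Gamma_{w+1}+\Gamma'_w+\sum_u|Z_u|\right),$$
where $\Gamma'_w$ is the contribution of the ordinary slots to $\Gamma_w$.
In the notation of Lemma~\ref{lemma lag}, we have $\sum_u\alpha_u=\Delta_{w+1}$ and $\Gamma'_w+\sum_u\beta_u\leq\Gamma_w$.
That lemma completes the proof.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{theorem upper}]
Let $\kappa_w=\frac{2g_w}{3(w-1)}$.
We multiply the inequality of Lemma~\ref{lemma debts} by $\kappa_w$ and sum over $w\geq2$:
$$\sum_{w\geq2}\kappa_w\Delta_w\leq\sum_{w\geq2}\frac{2g_w}{3}\left(\Gamma_w+\Gamma_{w+1}\right)+\sum_{w\geq2}\frac{2g_w}{3e_w}\Delta_{w+1}.$$
By Proposition~\ref{proposition e}-\ref{e doubling}, the first sum on the right is at most $\sum_{w\geq2}g_w\Gamma_w$.
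By items~\ref{e linear} and~\ref{e doubling} of the same proposition,
$$\frac{2g_w}{3e_w}\leq\frac{g_{w+1}}{3w}=\frac{\kappa_{w+1}}{2}.$$
The second sum on the right is therefore at most half of the left side.
Hence,
\begin{align*}
\sum_{w\geq2}g_w\Gamma_w&\geq\sum_{w\geq2}\frac{\kappa_w}{2}\Delta_w\\
&\geq\sum_{w\geq2}(e_w-e_{w-1})\Delta_w&&\text{by Proposition~\ref{proposition e}-\ref{e margin}.}
\end{align*}
Lemma~\ref{lemma balance} now gives $A\leq e_k^2H$.
\end{proof}

\section{Matching Lower Bound}
\label{section lower bound}

In this section, we prove the lower bound of Coester and Tudose~\cite{CT}.
The recursive construction with two arms goes back to Fiat et al.~\cite{FFKRRV98}.
The adversary may react to the positions of the searcher, since a deterministic strategy can be simulated in advance.

\begin{theorem}
\label{theorem lower}
For all $k\geq1$ and $\varepsilon>0$, there is a number $M$ with the following property.
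Against any strategy, an adversary can build a finite growing tree of width at most $k$, with all depths at most $M$, such that $H\geq1$ and $A\geq(e_k^2-\varepsilon)H$.
\end{theorem}

\begin{proof}
We use induction on $k$.
For $k=1$, one extension of length $1$ suffices.

Let $k\geq2$ and $e=e_{k-1}$.
Choose $R\geq e_k^2-\varepsilon$ with $2e^2<R<e_k^2$.
Then $0<\sqrt{R-e^2}-e<1$, and squaring gives $R-1<2\sqrt{e^2(R-e^2)}$.
Hence we can choose $\eta\in(0,\frac12)$ such that $E=e^2-\eta$ satisfies
$$\gamma=2\sqrt{E(R-E)}-(R-1+2\eta)>0 .$$
Take the adversary for width $k-1$ and error $\eta$, and scale it so that all its depths are at most $\eta/e^2<1$.

Our adversary forks the root and extends both tips by $1$, creating two \emph{arms}.
It then plays in rounds.
At the start of a round, each arm has one tip.
Let $a$ be the depth of the searcher's tip, let $b$ be the depth of the other tip, and let $A$ be the length of the descents so far.
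If $A+b\geq Rb$, the adversary deletes the searcher's tip and stops.
This forces a last descent of length $b=H$ and gives the required inequality.
Otherwise, it runs the scaled adversary from the searcher's tip.
If the searcher leaves that arm, the round is \emph{aborted}, and all tips of the arm but one are deleted.
The width never exceeds $k$.
We must show that the game stops and that its depths are bounded independently of the strategy.

A round that is not aborted increases $A$ by at least $E$ times the increase in the depth of the arm's tip.
In an aborted round, this depth increases by at most $\eta/e^2$, and $A$ increases by at least $b\geq1$.
Hence the same estimate holds with a surplus of $(1-\eta)b$.

Call a round a \emph{change} if the searcher ends it on the other arm.
Let $x_0=1$, and let $x_j$ be the depth of the tip of the abandoned arm at the end of the $j$-th change.
At the start of that round, $b=x_{j-1}$ and $a\geq x_j-1$.
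Since the adversary did not stop,
$$E(x_j+x_{j-1}-3)+(1-\eta)(x_0+\cdots+x_{j-2})+x_{j-1}<Rx_{j-1}.$$
Let $\sigma_j=x_0+\cdots+x_j$, so that $\sigma_j\geq j+1$.
For $j\geq j_0=\lceil3E/\eta\rceil+2$, we have $3E\leq\eta\sigma_{j-1}$ and therefore
$$E\sigma_j<(R-1+2\eta)\sigma_{j-1}-(R-E)\sigma_{j-2}.$$
With $r_j=\sigma_j/\sigma_{j-1}$, the inequality of arithmetic and geometric means gives
$$Er_j<R-1+2\eta-\frac{R-E}{r_{j-1}}\leq Er_{j-1}-\gamma .$$
Since $r_{j_0}<R/E$ and every $r_j$ exceeds $1$, the number of changes is bounded.

At the start of every round that is played, $E(a+b-2)\leq A<Rb$.
Hence $a<Rb/E+2$.
As $b$ is constant between changes, all depths are bounded, and so is $A$ at the start of each such round.
Every round increases $A$ by at least a fixed positive amount, so the game stops.
\end{proof}

\section{Searching on Layered Graphs}
\label{section layered}

We now return to the original problem.
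The reduction from layered graphs to trees is due to Fiat et al.~\cite{FFKRRV98}.

\begin{theorem}
\label{theorem main}
There is a deterministic strategy with the following property.
For every $k$, on every layered graph of width at most $k$, it travels at most $D_k$ times the length of a shortest path to the target.
No deterministic strategy has a smaller ratio for width $k$, even if it knows $k$ and is allowed an additive constant.
\end{theorem}

\begin{proof}
Let $G_i$ be the graph induced by $V_0,\ldots,V_i$, and let $U_i$ be the set of vertices of $V_i$ that can be reached from the start in $G_i$.
For $v\in U_{i+1}$, choose a shortest path from the start to $v$ in $G_{i+1}$.
Let $u$ be its first vertex in $V_i$.
The part of the path up to $u$ lies in $G_i$ and is a shortest path there.
Make $u$ the parent of $v$, joined by an edge whose length is that of the rest of the path.
This defines a tree, one layer at a time.
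By induction, the depth of $v\in U_i$ is its distance from the start in $G_i$.
In particular, the depth of the target is the length of a shortest path to it.

We present this tree to Algorithm~\ref{algorithm strategy} as a growing tree.
Suppose that the tips correspond to $U_i$ and that $V_{i+1}$ is revealed.
First, delete the tips that have no child, one at a time.
Next, use forks to give each remaining tip one copy per child.
Finally, extend each copy by the length of the corresponding edge, if this length is positive.
The tips now correspond to $U_{i+1}$, and there were never more than $k$ of them.

The real searcher then walks to the vertex that corresponds to the tip chosen by the algorithm.
It can follow the tree, since every tree edge stands for a known path of the same length.
By the triangle inequality, it travels no more than the simulated searcher.
By Theorem~\ref{theorem upper}, the total is at most $2e_k^2H-H=D_kH$.

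Conversely, a growing tree defines a layered graph of the same width.
Layer $t$ has one vertex for each tip at time $t$.
This vertex is joined to the vertex of layer $t-1$ from which the tip arose, by an edge of length $0$ if the tip did not change.
Let $z_t$ be the first vertex that the searcher visits in layer $t$.
By Theorem~\ref{theorem lower}, the searcher can be forced to travel at least $(D_k-2\varepsilon)H$.
The construction can be carried out at any scale, so an additive constant does not help.
\end{proof}

In set chasing, a server moves in a metric space.
It receives a sequence of nonempty sets and must move to a point of each set before seeing the next.
We compare the distance it travels with the minimum possible for the same sequence and the same starting point.

\begin{corollary}
\label{corollary chasing}
In every metric space, there is a deterministic strategy that, for every $k$, has competitive ratio at most $D_k$ on sequences of sets of at most $k$ points.
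\end{corollary}

\begin{proof}
Use the starting point and the requested sets as layers.
Join all pairs of points in consecutive layers by edges whose lengths are their distances.
Simulate the strategy of Theorem~\ref{theorem main}, and move the server directly to the point it selects in each layer.
For the analysis, append one more layer consisting of the last point of an optimal solution.
A shortest path to this point is no longer than that solution.
\end{proof}

By the equivalence of the two problems~\cite{FFKRRV98}, no smaller ratio holds for all metric spaces.

\section{Conclusion}

The optimal deterministic competitive ratio of layered graph traversal is $D_k$ for every width $k$.
As on the line, it is achieved by a doubling rule, and the only extra memory required is one integer per open node.
The analysis is exact because each debt in Lemma~\ref{lemma balance} has weight $e_w-e_{w-1}$, whereas each spare slot has weight $e_w^2-e_{w-1}^2$.
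The quotient of these weights grows exponentially in $w$, while the number of debtors charged to one slot grows only linearly.

The lower bound uses lengths at many different scales.
On the line, restricting the range of scales lowers the optimal ratio by an amount that is known exactly~\cite{BDD13}.
We end with the corresponding question for larger widths.

\begin{problem}
Suppose that every edge of positive length has length at least $\lambda$ and that the target is within distance $\Lambda$.
Determine the optimal competitive ratio for width $k$ as a function of $\Lambda/\lambda$.
\end{problem}

\end{document}
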